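# State-constrained mean field games as limits of N-player games: convergence and a sharp log N threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ players who control Brownian particles, must keep them in a bounded domain, observe each other's whole past, and discount costs at rate $r$. For bounded monotone couplings, local or nonlocal, we prove that all Nash equilibria converge to the state-constrained mean field game. The proof gives an algebraic error estimate that uses no regularity of the coupling. For interactions of range $N^{-\beta}$ in dimension $n$, with $\beta<1/n$, the limit is the ergodic system studied by Sardarli whenever $r\to0$ and $r\log N\to\infty$. This order is sharp. For every bounded, continuous, strictly increasing local coupling, if $r\log N$ is small then there are exact equilibria whose costs stay away from the mean field value.

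## 1. Introduction

### 1.1 The question and previous results

Let $\Omega\subset\mathbb R^n$ be a bounded connected $C^2$ domain. Let $1<q\le2$, $p=q/(q-1)$ and $H(z)=|z|^q$. Building on Lasry and Lions [LL], Sardarli [S] proved well-posedness of

$$
\begin{cases}
-\Delta u+H(\nabla u)+\rho=F(m),& u\to+\infty\text{ at }\partial\Omega,\\
\Delta m+\operatorname{div}(m\nabla H(\nabla u))=0,& m\ge0,\ \int m=1.
\end{cases}\tag{1}
$$

Porretta and Ricciardi [PR] found the boundary behaviour of $m$. Graber and Rosengartner [GR] treated interaction through the controls. These papers concern the limit system. We ask whether, and when, it describes a game with many players.

The main known results on convergence of closed-loop equilibria have no state constraints.

- On a fixed horizon, Cardaliaguet, Delarue, Lasry and Lions [CDLL] obtained rates for smooth monotone nonlocal couplings, using the master equation. Cardaliaguet [C] treated smooth local couplings, with an interaction range that shrinks logarithmically in $N$.
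- On a fixed horizon and with bounded drifts, Lacker [L] characterized limits of path-dependent equilibria by compactness. Djete [D] extended this to local couplings of range $\varepsilon$ with $N\varepsilon^n\to\infty$. These results give no rate.
- For ergodic costs, Cardaliaguet and Rainer [CR] showed that convergence can fail. Their example uses approximate equilibria and a coupling independent of the state.

We prove convergence under state constraints, where the drifts are necessarily unbounded. We also locate the transition between the last two results: it occurs at effective horizon $1/r\asymp\log N$. To my knowledge, this threshold and the estimate of Theorem B are new even without state constraints. For repeated games, a related logarithmic factor appears in the folk theorem of Sugaya and Wolitzky [SW].

### 1.2 The game

Let $\mathcal P$ be the set of probability densities on $\Omega$, with the $L^1$ norm. Write $\langle h,\mu\rangle=\int h\,d\mu$. The coupling $F:\mathcal P\to L^\infty(\Omega)$ satisfies $\|F(m)\|_\infty\le M$ and one of the two hypotheses of [S]:

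- **(F1)** $F$ is continuous from $\mathcal P$ to $L^\infty(\Omega)$.
- **(F2)** $F(m)=f\circ m$, with $f$ continuous and $|f|\le M$.

We call $F$ *monotone* if $\langle F(m)-F(m'),m-m'\rangle\ge0$ for all $m,m'$.

Players interact at range $\varepsilon\in(0,1]$. For $x,y\in\Omega$ put

$$
k(x,y)=\frac{\mathbf 1_{|x-y|<\varepsilon}}{|\Omega\cap B_\varepsilon(x)|},\qquad K\mu=\int k(x,\cdot)\,\mu(dx),\qquad K^*h=\int_\Omega k(\cdot,y)h(y)\,dy,
$$

and set

$$F_\varepsilon(\mu)=K^*F(K\mu),\qquad \lambda=N\varepsilon^n.$$

Then $k\le C\varepsilon^{-n}$ and $|F_\varepsilon|\le M$. If $F$ is monotone, then $F_\varepsilon$ is monotone on all probability measures. If $\varepsilon\to0$ and $m^\varepsilon\to m$ in $\mathcal P$, then $Km^\varepsilon\to m$ and $F_\varepsilon(m^\varepsilon)\to F(m)$ in $L^1$.

Let $d\in C^2(\overline\Omega)$ equal the distance to $\partial\Omega$ near the boundary, with $0<d\le1/2$ in $\Omega$. Put $\phi(s)=s^{2-p}$ if $p>2$, and $\phi(s)=-\log s$ if $p=2$. Fix $m_0\in\mathcal P$ with $\langle\phi(d),m_0\rangle<\infty$.

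A *profile* $\alpha=(\alpha^1,\dots,\alpha^N)$ consists of progressively measurable functions of the paths of all the players. The states satisfy

$$dX^i_t=\alpha^i_t\,dt+\sqrt2\,dW^i_t,\qquad X_0\sim m_0^{\otimes N},$$

with independent Brownian motions $W^i$.

The profile is *viable* if this system has a weak solution that stays in $\Omega^N$ and whose law $P^\alpha$ is equivalent, on each interval $[0,T]$, to the driftless law restricted to paths staying in $\Omega^N$. By Girsanov's theorem, the equivalence is automatic if $\int_0^T|\alpha|^2dt<\infty$ on every such path. The laws $P^\alpha$ have the martingale representation property, and their mutual densities are Girsanov exponentials.

For $r\in(0,1]$, write

$$\mathbb E_r[h]=E\int_0^\infty re^{-rt}h_t\,dt,\qquad \mu_t=\frac1N\sum_i\delta_{X^i_t},\qquad F^i(X_t)=F_\varepsilon(\mu_t)(X^i_t).$$

With $L(a)=(q-1)q^{-p}|a|^p$, player $i$ pays

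$$J^i(\alpha)=\mathbb E_r[L(\alpha^i)+F^i(X)].$$

A locally bounded feedback $a(t,x)$ is *confining* if it keeps a single player in $\Omega$. An **equilibrium** is a viable profile such that, for every $i$:

- **(E1)** $(a(t,X^i_t),\alpha^{-i})$ is viable for every confining feedback $a$.
- **(E2)** $J^i(\alpha)\le J^i(\beta,\alpha^{-i})$ whenever $(\beta,\alpha^{-i})$ is viable.

Condition (E1) says that the others stay in $\Omega$ when player $i$ ignores them. It suffices to check it for one confining feedback, because the Girsanov exponential between two of them is a functional of $X^i$ with mean one. Equilibria need not be symmetric or Markovian.

For fixed $r$, the limit system is

$$
-\partial_tu+ru-\Delta u+H(\nabla u)=F(m_t),\qquad
\partial_tm=\Delta m+\operatorname{div}(m\nabla H(\nabla u)).\tag{2}
$$

Here $u$ is a strong solution that differs by a bounded function from the solution of $ru-\Delta u+H(\nabla u)=0$ that blows up at $\partial\Omega$. The density $m_t$ is the law of the diffusion with drift $-\nabla H(\nabla u)$ started from $m_0$. Likewise, $m$ in (1) is the invariant density of the corresponding diffusion.

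### 1.3 Results

**Theorem A.** For all $N,\varepsilon,r$, the game has an equilibrium. If $F$ is monotone, then (1) and (2) have unique solutions, with coupling $F$ or $F_\varepsilon$. In (1), $u$ is unique up to a constant.

The assertion about (1) is essentially due to [S].

**Theorem B (nonasymptotic estimate).** Let $F$ be monotone and $\lambda\ge1$. Let $(u^\varepsilon,m^\varepsilon)$ solve (2) with coupling $F_\varepsilon$, and put $a^\varepsilon=-\nabla H(\nabla u^\varepsilon)$. Every equilibrium satisfies

$$
\frac1N\sum_i\mathbb E_r|\alpha^i_t-a^\varepsilon(t,X^i_t)|^p\le C\lambda^{-cr},
\qquad
\mathbb E_r\|K\mu_t-Km^\varepsilon_t\|_1\le Cr^{-1/2}\lambda^{-cr}.
$$

The constants $c,C>0$ depend only on $\Omega,q,M$.

**Theorem C (convergence).** Let $F$ be monotone. Suppose that $N\to\infty$, $\varepsilon\to0$ and $r\log\lambda\to\infty$, and that one of the following holds:

1. $r$ is fixed, $(u,m)$ solves (2), and $J^*=r\langle u(0,\cdot),m_0\rangle$.
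2. $r\to0$, $(u,\rho,m)$ solves (1), $m_t:=m$, and $J^*=\rho$.

Put $a=-\nabla H(\nabla u)$. Then for every sequence of equilibria,

$$
\mathbb E_r\|K\mu_t-m_t\|_1+\frac1N\sum_i\Big(\mathbb E_r|\alpha^i_t-a(t,X^i_t)|+|J^i(\alpha)-J^*|\Big)\longrightarrow0.
$$

For $g\in L^\infty(\Omega)$, let $\rho(g)$ and $m_g$ be the ergodic constant and the invariant density when $g$ replaces $F(m)$ in (1). Put $\ell(g)=\rho(g)-\langle g,m_g\rangle$, the long-run control cost of the optimal feedback for $g$. Define

$$J_-=\inf_{g}\big\{\ell(g)+\langle F(m_g),m_g\rangle\big\},\qquad J_+=\sup_{m\in\mathcal P}\rho(F(m)).$$

Every solution of (1) satisfies $J_-\le\rho\le J_+$.

**Theorem D (folk theorem).** For each $J\in(J_-,J_+)$ there is $c_0>0$ with the following property. If $N\ge2$ and

$$\varepsilon\le c_0,\qquad \log N\le c_0\lambda,\qquad r\log N\le c_0,\tag{3}$$

then there is an equilibrium with $J^i(\alpha)=J$ for every $i$. Moreover, under (F2) with $f$ strictly increasing, $J_+>\rho$.

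**Corollary (sharp threshold).** Let $F(m)=f\circ m$ with $f$ bounded, continuous and strictly increasing. Let $\varepsilon=N^{-\beta}$ with $0<\beta<1/n$, and let $r_N\to0$.

- If $r_N\log N\to\infty$, all equilibria converge to the solution of (1), in the sense of Theorem C.
- There are $c_0>0$ and $J>\rho$ such that, if $r_N\log N\le c_0$ and $N$ is large, some equilibrium gives every player the cost $J$.

The threshold is sharp in order of magnitude; we do not identify a critical constant. We do not treat $q>2$, unbounded couplings, or the undiscounted Markovian Nash system.

## 2. One player

Let $D(\beta,a)=L(\beta)-L(a)-\nabla L(a)\cdot(\beta-a)$. Since $p\ge2$,

$$D(\beta,a)\ge c|\beta-a|^p.\tag{4}$$

If $a=-\nabla H(z)$, then $\nabla L(a)=-z$ and $D(\beta,a)=L(\beta)+\beta\cdot z+H(z)$.

We will use the following stability principle.

**(S)** If confining feedbacks converge locally uniformly to a confining feedback, then the laws of the diffusions on $[0,T]$ converge in total variation.

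To see this, stop on leaving a large compact set and apply Girsanov's theorem and Pinsker's inequality.

We quote the following from [LL, Theorems I.1, IV.1, VI.1]; see also [S, §3.2]. Fix $x_0\in\Omega$. For $r\in[0,1]$ and $g\in L^\infty(\Omega)$, there is a unique pair $(v,\rho)=(v_{r,g},\rho_r(g))$, with $v\in W^{2,s}_{\rm loc}$ for all $s<\infty$, such that

$$rv+\rho-\Delta v+H(\nabla v)=g,\qquad v(x_0)=0,\qquad v\to\infty\text{ at }\partial\Omega.$$

The ratio $v/\phi(d)$ tends at $\partial\Omega$ to a positive constant depending only on $q$. Also $|\nabla v|\le Cd^{1-p}$, with $C$ depending only on $\Omega,q,\|g\|_\infty$.

Write $a_{r,g}=-\nabla H(\nabla v_{r,g})$. We omit the index $r$ when $r=0$.

**Lemma 1.** The feedback $a_{r,g}$ is confining and has a positive continuous invariant density $m_{r,g}$. Its transition densities satisfy

$$\sup_{x\in\Omega}\|P_t(x,\cdot)-m_{r,g}\|_1\le Ce^{-ct},\tag{5}$$

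uniformly for $r\in[0,1]$ and bounded sets of $g$. For $t\ge2$, the same holds in $L^\infty(\Omega')$ for each $\Omega'\Subset\Omega$.

If $r_k\to0$ and $g_k\to g$ weak-$*$, then $\rho_{r_k}(g_k)\to\rho(g)$ and $a_{r_k,g_k}\to a_g$ locally uniformly. Also $m_{r_k,g_k}\to m_g$, both in $L^1$ and locally uniformly.

*Proof.* The gradient bound gives $|v|\le C\phi(d)$. Testing the equation against a fixed bump function gives $|\rho|\le C$. For small $c>0$, the function $c\phi(d)$ is a strict subsolution in a boundary strip of uniform width, and $v-c\phi(d)\to\infty$ at $\partial\Omega$. The maximum principle gives $v\ge c\phi(d)-C$. Thus, for a suitable constant, $U=v+C$ is uniformly comparable to $\phi(d)$.

Let $a=a_{r,g}$ and $\mathcal L=\Delta+a\cdot\nabla$. The equation gives

$$\mathcal LU=\rho+rv-g-L(a)\le CU-L(a).$$

Hence $a$ is confining.

Put $\psi=\phi(d)^{-1/p}$ and $\varpi=\phi(d)^{-1-1/p}$. Near $\partial\Omega$, direct computation gives $\Delta\psi\le-c\varpi d^{-p}$ and $|\nabla\psi|\le C\varpi d^{1-p}$. By Young's inequality and concavity,

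$$\mathcal L\psi\le\varpi\big(-cd^{-p}+CL(a)\big),\qquad \mathcal L(-U^{-1/p})\le\varpi\big(C\phi(d)-cL(a)\big).$$

At the boundary, $\phi(d)=o(d^{-p})$ and $\varpi d^{-p}\to\infty$. So for large $\Lambda$, the bounded function $\Psi=\psi-\Lambda U^{-1/p}$ satisfies $\mathcal L\Psi\le-1$ in a uniform boundary strip.

The expected hitting time of a fixed compact set is therefore bounded, uniformly in the starting point. The drift is uniformly bounded on compact sets and $\Omega$ is connected. Interior heat kernel lower bounds then give Doeblin's condition, and hence (5). Interior estimates for Fokker–Planck equations with bounded drift give the local $L^\infty$ version. They also give positivity and uniform local Hölder bounds for $m_{r,g}$.

Finally, $v_{r_k,g_k}$ is bounded in $W^{2,s}_{\rm loc}$. Each limit point solves the ergodic equation for $g$, and it blows up by the uniform lower bound. Uniqueness identifies the limit. The invariant densities converge in $L^1$ by (S) and (5), and locally uniformly by the Hölder bounds. ∎

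**Lemma 2.** Fix $r\in(0,1]$, and let $g(t,x)$ be bounded and measurable. There is a unique strong solution of

$$-\partial_tu+ru-\Delta u+H(\nabla u)=g$$

with $u-v_{r,0}$ bounded. The feedback $a=-\nabla H(\nabla u)$ is confining. If $g_k\to g$ weak-$*$, then $u_k\to u$ and $a_k\to a$ locally uniformly.

Put $V_r(g)=r\langle u(0,\cdot),m_0\rangle$. Every process $dX=\beta\,dt+\sqrt2\,dW$ that stays in $\Omega$, with $X_0\sim m_0$ and $\beta$ locally square integrable in time, satisfies

$$\mathbb E_r[d(X)^{-p}]\le C\big(1+\mathbb E_r[L(\beta)]\big),\qquad C=C(\Omega,q),\tag{6}$$

$$\mathbb E_r[L(\beta)+g(t,X)]=V_r(g)+\mathbb E_r[D(\beta,a(t,X))].\tag{7}$$

Both sides of (7) may be $+\infty$.

*Proof.* For small $\delta>0$, the nonnegative function $\phi_\delta=\phi(d+\delta)\in C^2(\overline\Omega)$ satisfies

$$\Delta\phi_\delta+\beta\cdot\nabla\phi_\delta-r\phi_\delta\ge c(d+\delta)^{-p}-C-CL(\beta).$$

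If $\mathbb E_rL(\beta)<\infty$, Itô's formula shows that $\mathbb E_r$ of the left side equals $-r\langle\phi_\delta,m_0\rangle\le0$. Letting $\delta\to0$ proves (6).

Next take $g=0$. Put $u_0=v_{r,0}+\rho_r(0)/r$ and $b=a_{r,0}$. Then

$$\Delta u_0+\beta\cdot\nabla u_0-ru_0=D(\beta,b)-L(\beta).$$

Since $u_0$ is bounded below, localization shows that $\mathbb E_rD(\beta,b)<\infty$ implies $\mathbb E_rL(\beta)<\infty$.

Suppose now that $\mathbb E_rL(\beta)<\infty$. Apply Itô's formula to $j\Theta(u_0/j)$, where $\Theta$ is smooth, equals the identity below $1$, and is constant above $2$. Since $|\nabla u_0|^2/\phi(d)\le Cd^{-p}$, the drift terms are bounded by $C(d^{-p}+|\beta|^p)$, uniformly for large $j$. By (6), we may let $j\to\infty$. This proves (7) for $g=0$.

For general $g$, solve the equation on smooth cylinders exhausting $[0,\infty)\times\Omega$, with lateral and terminal data $u_0$. Comparison gives $|u-u_0|\le\|g\|_\infty/r$. The interior $W^{1,2}_s$ estimates for scalar equations of quadratic growth [LSU] give a limit solution. Its feedback is confining because $\partial_tu+\Delta u+a\cdot\nabla u\le ru+C$.

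The bounded function $w=u-u_0$ satisfies

$$\partial_tw+\Delta w+\beta\cdot\nabla w-rw=D(\beta,a)-D(\beta,b)-g.\tag{8}$$

Itô's formula, localization and monotone convergence reduce (7) to the case $g=0$.

The same identity holds from any initial point $(t,x)$. Thus $u$ is the value function, and is unique. Continuity in $g$ follows from the interior estimates and uniqueness. ∎

If $g$ does not depend on time, uniqueness gives $u=v_{r,g}+\rho_r(g)/r$. Hence $V_r(g)=\rho_r(g)+O(r)$.

**Lemma 3.** Let $g,g'\in L^\infty(\Omega)$.

(a) $\rho(g')+\langle D(a_g,a_{g'}),m_g\rangle\le\rho(g)+\langle g'-g,m_g\rangle$.

(b) $\langle d^{-p},m_g\rangle\le C(1+\ell(g))$, with $C$ independent of $g$.

(c) The densities $m_g$ are dense in $\mathcal P$, and $\sup_g\ell(g)=\infty$.

(d) The function $w_{r,g}=v_{r,g}-v_{r,0}$ is bounded on $\Omega$, uniformly in $r\in(0,1]$.

*Proof.* Let $X$ have drift $a_{r,g}$, and let $r\to0$. By Lemma 1, $\mathbb E_r[h(X)]\to\langle h,m_g\rangle$ for bounded $h$. Thus (7) gives $\mathbb E_r[L(a_{r,g}(X))]\to\ell(g)$. Now (a) follows from (7) for $g'$, and (b) follows from (6). In both cases we first restrict the nonnegative integrand to a compact set.

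For (c), take $m=\chi^p\in\mathcal P$ with $0\le\chi\in C_c^\infty(\Omega)$. Such densities are dense in $\mathcal P$. Testing the ergodic equation against $m$ gives

$$\rho(g)-\langle g,m\rangle=\int\big(-\nabla v_g\cdot\nabla m-H(\nabla v_g)m\big)\le C\int|\nabla\chi|^p.$$

So the left side is bounded above and continuous on $L^\infty$. Given $\eta>0$, Ekeland's principle gives $g$ such that, for all $h\in L^\infty$ and $t>0$,

$$\rho(g+th)-\rho(g)-t\langle h,m\rangle\le\eta t\|h\|_\infty.$$

By (a), $\rho(g+th)-\rho(g)\ge t\langle h,m_{g+th}\rangle$. Letting $t\to0$ yields $\|m_g-m\|_1\le\eta$. To see that $\sup\ell=\infty$, approximate a density with $\langle d^{-p},m\rangle=\infty$ and use (b) and Fatou's lemma.

For (d), consider the discounted value at $x$ for the source $sg$. It is a concave function of $s$, with supergradient

$$R_s(x)=E_x\int_0^\infty e^{-rt}g(X_t)\,dt,$$

where $X$ has drift $a_{r,sg}$. Hence $w_{r,g}(x)=\int_0^1(R_s(x)-R_s(x_0))\,ds$, which is bounded by (5). ∎

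## 3. Proof of Theorem A

### The mean field systems

For a source $g(t,x)$, let $m^g_t$ be the law of its optimal diffusion. By Lemma 2 and (S), the map $g\mapsto(F(m^g_t))_t$ is weak-$*$ continuous on the ball $\{\|g\|_\infty\le M\}$. The Schauder–Tychonoff theorem gives a solution of (2).

Given two solutions, apply (7) for each source to the diffusion of the other solution, and add. This gives

$$
\mathbb E_r\big[\langle D(a,a'),m_t\rangle+\langle D(a',a),m'_t\rangle+\langle F(m_t)-F(m'_t),m_t-m'_t\rangle\big]=0.
$$

Monotonicity forces the two diffusions to have the same law. Thus $m=m'$ and $u=u'$.

For (1), use Lemma 1 for existence and Lemma 3(a) for uniqueness in the same way. All of this also applies to $F_\varepsilon$.

As $\varepsilon\to0$, every weak-$*$ limit point of $F_\varepsilon(m^\varepsilon)$ is a fixed point for $F$. By uniqueness, for either system,

$$F_\varepsilon(m^\varepsilon)\to F(m)\ \text{weak-}*,\qquad m^\varepsilon_t\to m_t\ \text{in }L^1.\tag{9}$$

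### The N-player game

The Nash system has the structure studied by Bensoussan and Frehse [BF]. For its Hölder estimate we use a probabilistic argument in the spirit of Jackson [J].

On a bounded time interval, put $\|\theta\|^2_{\rm bmo}=\sup_\tau\|E[\int_\tau|\theta|^2dt\mid\mathcal F_\tau]\|_\infty$. We use the following facts from [K, Chapters 2–3]. If $\|\theta\|_{{\rm bmo}(P)}\le A$, then adding $\theta$ to the drift defines an equivalent probability $P'$. The bmo norms under $P$ and $P'$ are equivalent. For every event $S$, we have $P'(S)\le CP(S)^c$ and $P(S)\le CP'(S)^c$. All constants depend only on $A$.

Let $b=a_{r,0}$. We seek bounded solutions on $\Omega^N$ of

$$rw^i-\Delta w^i=\Big[\sum_j\alpha^j\cdot\nabla_jw^i+D(\alpha^i,b(x_i))\Big]+F^i,\tag{10}$$

where $\alpha^j=-\nabla H(\nabla v_{r,0}(x_j)+\nabla_jw^j)$. Since $\nabla H$ is $(q-1)$-Hölder,

$$0\le D(\alpha^i,b)\le(\nabla L(\alpha^i)-\nabla L(b))\cdot(\alpha^i-b)\le C|\nabla_iw^i|^q.$$

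Constants in the rest of this section may depend on $N$ and $r$.

*Approximation.* Exhaust $\Omega^N$ by smooth domains $O_k\Subset\Omega^N$. Multiply the bracket in (10) by $\chi_k=(1+|\nabla w|^2/k)^{-1}$. Schauder's theorem gives a solution on $O_k$ with zero boundary values. Each component solves a linear equation

$$rw^i-\Delta w^i-Q^i\cdot\nabla w^i=F^i,$$

with $|Q^i|\le C(1+|\nabla w|)$ on compact sets. Thus $|w^i|\le M/r$.

*Interior estimates.* Fix a ball $B\Subset\Omega^N$. For large $\Lambda$,

$$(\Delta+\chi_k\alpha\cdot\nabla)\sum_ie^{\Lambda w^i}\ge c|\nabla w|^2-C\quad\text{in }B.$$

So $\nabla w(X)$, killed at time $1$ or on leaving $B$, has uniformly bounded bmo norm for the diffusion with drift $\chi_k\alpha$. By the quoted facts, the same holds for Brownian motion and then for the diffusion with drift $Q^i$.

Let $B_s\subset B$ be a small ball. Start Brownian motion in the concentric ball $B_{s/2}$. With probability at least $c$, it exits $B_s$ before time $s$ through any prescribed subset of the sphere of half measure. The same therefore holds, with a smaller $c$, for the drift $Q^i$. Apply this to the set where $w^i$ is above, or below, the midpoint of its range on $B_s$. We get

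$$\operatorname{osc}_{B_{s/2}}w^i\le(1-c)\operatorname{osc}_{B_s}w^i+Cs.$$

This gives interior Hölder bounds that are uniform in $k$. Since $|\Delta w|\le C(1+|\nabla w|^2)$, the usual interpolation argument gives interior $W^{2,s}$ bounds for all finite $s$ [BF]. A subsequence converges to a bounded solution of (10).

*Viability.* Consider the profile that follows $\alpha$ until $X$ leaves $O_k$, and follows $b$ afterwards. Itô's formula for the bounded functions $w^i$, together with (4), bounds the bmo norm of the stopped process $(\alpha^i-b(X^i))_i$ on $[0,T]$, uniformly in $k$. Transfer this bound to the law in which everyone uses $b$, and let $k\to\infty$. It follows that $\alpha$ and each $(b(X^i),\alpha^{-i})$ are viable. This proves (E1).

*Optimality.* We have $\nabla_iw^i=\nabla L(b)-\nabla L(\alpha^i)$. Under a viable deviation $\beta$, the drift of $w^i(X)$ is therefore

$$rw^i-F^i+D(\beta,\alpha^i)-D(\beta,b).$$

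By (7),

$$J^i(\beta,\alpha^{-i})=V_r(0)+rE\,w^i(X_0)+\mathbb E_r[D(\beta,\alpha^i)].$$

This proves (E2). ∎

## 4. Convergence

Fix an equilibrium $\alpha$ and write $P=P^\alpha$. Fix a source $g(t,x)$ with $|g|\le M$. Let $a$ be its optimal feedback, $P_{s,t}$ the transition kernels, and $m^g_t=m_0P_{0,t}$.

Let $Q^i$ be the law when player $i$ deviates to $a^i_t=a(t,X^i_t)$, and let

$$\zeta^i_t=\frac{dQ^i}{dP}\Big|_{\mathcal F_t}=\mathcal E\Big(\frac1{\sqrt2}\int(a^i-\alpha^i)\cdot dW^i\Big)_t.$$

The idea of weighting the players by these likelihood ratios is Lacker's [L]. Here both drifts are unbounded and the horizon is infinite. The next lemma shows that optimality itself controls the ratios.

**Lemma 4.** For $R\ge1$, let $\tau_i=\inf\{t:\zeta^i_t\ge R\}$. Then

$$E^{Q^i}e^{-r\tau_i}\le CR^{-cr},$$

where $c,C>0$ depend only on $q$ and $M$.

*Proof.* Put $G_t=F^i(X_t)-g(t,X^i_t)$, so that $|G|\le2M$. By (7), player $i$ minimizes $\mathbb E_r[D(\beta,a^i)+G]$ over viable deviations $\beta$. By (E1), the minimum is finite. Define the continuous process

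$$Y_t=E^P\Big[\int_t^\infty e^{-r(s-t)}\big(D(\alpha^i_s,a^i_s)+G_s\big)ds\,\Big|\,\mathcal F_t\Big].$$

*Step 1: $|Y|\le2M/r$.* The lower bound is clear. For the upper bound, let player $i$ switch to $a^i$ at time $t$ on the event $S=\{Y_t>2M/r\}$. This deviation is viable: for $s\ge t$, its density is the positive martingale $\mathbf 1_{S^c}+\mathbf 1_S\zeta^i_s/\zeta^i_t$. Its continuation cost on $S$ is at most $2M/r$. Hence (E2) forces $P(S)=0$.

*Step 2: the first-order condition.* Martingale representation gives

$$dY=\big(rY-D(\alpha^i,a^i)-G\big)dt+\sqrt2\sum_jZ^j\cdot dW^j.$$

For $h\in\mathbb Q^n$ and $T>0$, put

$$\Gamma_t=D(\alpha^i_t+h,a^i_t)-D(\alpha^i_t,a^i_t)+Z^i_t\cdot h,\qquad \beta_t=\alpha^i_t+h\mathbf 1_{\{\Gamma_t<0,\ t\le T\}}.$$

This bounded perturbation is viable. Under its law, the process

$$e^{-rt}Y_t+\int_0^te^{-rs}\big(D(\beta,a^i)+G-\min(\Gamma,0)\big)ds,\qquad t\le T,$$

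is a local martingale bounded below, hence a supermartingale. The conditional law after time $T$ is unchanged. So $\beta$ is strictly profitable unless $\Gamma\ge0$ almost everywhere on $[0,T]$. As this holds for all $h$ and $T$,

$$Z^i=\nabla L(a^i)-\nabla L(\alpha^i).$$

*Step 3: an energy bound under $Q^i$.* By Step 2, the drift of $Y$ under $Q^i$ is

$$rY-G-D(\alpha^i,a^i)+Z^i\cdot(a^i-\alpha^i)=rY-G+D(a^i,\alpha^i).$$

By Step 1 and localization, for every stopping time $\sigma$ we have, on $\{\sigma<\infty\}$,

$$E^{Q^i}\Big[\int_\sigma^{\sigma+1/r}D(a^i,\alpha^i)\,dt\,\Big|\,\mathcal F_\sigma\Big]\le\frac{8M}r.$$

By (4), the same bound holds for $|a^i-\alpha^i|^2$, with $C/r$ on the right.

*Step 4: iteration.* Under $Q^i$, the process $\log\zeta^i$ has drift $\frac14|a^i-\alpha^i|^2$ and quadratic variation $\frac12\int|a^i-\alpha^i|^2dt$. Doob's inequality gives

$$E^{Q^i}\Big[\sup_{0\le t\le1/r}\log(\zeta^i_{\sigma+t}/\zeta^i_\sigma)\,\Big|\,\mathcal F_\sigma\Big]\le\frac{C_1}r.$$

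Let $\sigma_j$ be the first time that $\log\zeta^i$ reaches $2jC_1/r$. Given $\mathcal F_{\sigma_j}$, the probability that $\sigma_{j+1}\le\sigma_j+1/r$ is at most $1/2$. Therefore

$$E^{Q^i}e^{-r\sigma_j}\le\Big(\frac{1+e^{-1}}2\Big)^j.$$

Take $j=\lfloor r\log R/(2C_1)\rfloor$. ∎

**Proposition 5.** If $\lambda\ge1$, then

$$\frac1N\sum_i\mathbb E_r[D(\alpha^i,a^i)]+\mathbb E_r\langle F_\varepsilon(\mu_t)-g_t,\ \mu_t-m^g_t\rangle\le C\lambda^{-cr},\tag{11}$$

with $c,C$ depending only on $\Omega,q,M$.

*Proof.* Define the random measures

$$\hat\mu^i_t=\zeta^i_{t\wedge\tau_i}\,P_{t\wedge\tau_i,\,t}(X^i_{t\wedge\tau_i},\cdot),\qquad \hat\mu_t=\frac1N\sum_i\hat\mu^i_t.$$

Fix $t$ and a bounded Borel function $\varphi$. For $s\le t$, put $\varphi^i_s=P_{s,t}\varphi(X^i_s)$. Under $Q^i$, this is a martingale driven only by player $i$'s Brownian motion. By the product rule, $\zeta^i\varphi^i$ is a $P$-local martingale driven only by $W^i$. It is bounded when stopped at $\tau_i$.

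These stopped martingales are orthogonal and have independent initial values. Hence the variables $\langle\varphi,\hat\mu^i_t\rangle$ are uncorrelated under $P$, with mean $\langle\varphi,m^g_t\rangle$. By Jensen's inequality,

$$E^P\langle\varphi,\hat\mu^i_t\rangle^2\le R\,E^{Q^i}(\varphi^i_{t\wedge\tau_i})^2\le R\langle\varphi^2,m^g_t\rangle.$$

Take $\varphi=k(\cdot,y)$ and integrate in $y$. Since $\int k(x,y)^2dy\le C\varepsilon^{-n}$, we obtain

$$E^P\|K(\hat\mu_t-m^g_t)\|_1\le C\sqrt{R/\lambda}.\tag{12}$$

On $\{\tau_i>t\}$ we have $\hat\mu^i_t=\zeta^i_t\delta_{X^i_t}$. Consequently,

$$\big|E^{Q^i}F^i(X_t)-E^P\langle F_\varepsilon(\mu_t),\hat\mu^i_t\rangle\big|\le2M\,Q^i(\tau_i\le t).$$

Also $|\langle F_\varepsilon(\mu_t),\hat\mu_t-m^g_t\rangle|\le M\|K(\hat\mu_t-m^g_t)\|_1$, and $X^i_t$ has law $m^g_t$ under $Q^i$. Average over $i$, integrate in time, and use (12) and Lemma 4:

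$$\frac1N\sum_i\mathbb E_r^{Q^i}[F^i(X)-g(t,X^i)]\le\mathbb E_r\langle F_\varepsilon(\mu_t)-g_t,m^g_t\rangle+C\sqrt{R/\lambda}+CR^{-cr}.$$

By (E2) and (7), the left side is at least

$$\frac1N\sum_i\mathbb E_r[D(\alpha^i,a^i)]+\mathbb E_r\langle F_\varepsilon(\mu_t)-g_t,\mu_t\rangle.$$

Choose $R=\sqrt\lambda$. ∎

**Lemma 6.** For $0\le s<t$,

$$E\|K(\mu_t-\mu_sP_{s,t})\|_1\le C\lambda^{-1/2}+\Big(\frac1{2N}\sum_iE\int_s^t|\alpha^i-a^i|^2\Big)^{1/2}.$$

For $s=0$, the same bound holds with $m^g_t$ in place of $\mu_0P_{0,t}$.

*Proof.* Let $\Xi$ be the norm on the left, and let $Q$ be the law in which all players switch to $a$ at time $s$. Under $Q$, the positions $X^i_t$ are independent given $\mathcal F_s$. The variance computation used for (12) bounds the conditional mean of $\Xi$ by $C\lambda^{-1/2}$.

Changing one position changes $\Xi$ by at most $2/N$. McDiarmid's inequality gives, for $z>0$,

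$$\log E^Qe^{z\Xi}\le Cz\lambda^{-1/2}+\frac{z^2}{2N}.$$

On $\mathcal F_t$, the relative entropy of $P$ with respect to $Q$ is $\mathrm{Ent}=\frac14\sum_iE\int_s^t|\alpha^i-a^i|^2$. Use $zE^P\Xi\le\mathrm{Ent}+\log E^Qe^{z\Xi}$ and optimize in $z$. For the last assertion, omit the conditioning, since the initial positions are independent. ∎

**Proof of Theorem B.** Take $g_t=F_\varepsilon(m^\varepsilon_t)$, so that $m^g=m^\varepsilon$. The second term of (11) is nonnegative by monotonicity. The first estimate follows from (4).

By Hölder's inequality and Lemma 6, after reducing $c$,

$$E\|K\mu_t-Km^\varepsilon_t\|_1\le C\lambda^{-1/2}+Ce^{rt/2}r^{-1/2}\lambda^{-cr}.$$

Integrating against $re^{-rt}dt$ gives the second estimate. ∎

**Proof of Theorem C.** Let $m^\varepsilon$ solve the relevant mean field system with coupling $F_\varepsilon$, and put $g^\varepsilon=F_\varepsilon(m^\varepsilon)$. Let $a^N$ be the optimal feedback for $g^\varepsilon$ at discount rate $r$. We first show that

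$$\mathcal D_N:=\frac1N\sum_i\mathbb E_r[D(\alpha^i,a^N(t,X^i))]\to0,\qquad \mathbb E_r\|K\mu_t-m_t\|_1\to0.\tag{13}$$

In case 1, this follows from (11), Theorem B and (9).

In case 2, Lemma 1 and (9) show that both $m^\varepsilon$ and $m_{r,g^\varepsilon}$ tend to $m$ in $L^1$. Monotonicity, (11) and (5) give

$$\mathcal D_N\le C\lambda^{-cr}+Cr+2M\|m_{r,g^\varepsilon}-m^\varepsilon\|_1\to0.$$

For fixed $T$ and $t\ge T$, apply Lemma 6 with $s=t-T$ and use (5). This yields

$$\mathbb E_r\|K\mu_t-Km_{r,g^\varepsilon}\|_1\le2rT+Ce^{-cT}+C\lambda^{-1/2}+C\sqrt T\,\mathcal D_N^{1/p}.$$

Let $N\to\infty$ and then $T\to\infty$. This proves (13).

*Costs.* By (7),

$$\frac1N\sum_i|J^i(\alpha)-V_r(g^\varepsilon)|\le\mathcal D_N+\mathbb E_r\big\langle|F(K\mu_t)-F(Km^\varepsilon_t)|,\,K\mu_t\big\rangle.$$

The right side tends to zero by (13), because $F$ is uniformly bounded and continuous from $\mathcal P$ to $L^1$. Lemmas 1 and 2 give $V_r(g^\varepsilon)\to J^*$.

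*Controls.* The costs $J^i(\alpha)$ are uniformly bounded, since each player can deviate to $a_{r,0}$. So (6) makes the occupation measures tight in $\Omega$. Also $a^N\to a$ locally uniformly. With (13), this shows that $\alpha^i-a(t,X^i)\to0$ in measure for the probability $\frac1N\sum_i\mathbb E_r$.

These differences are bounded in $L^p$. In case 1 this follows from (7) with $g=F(m)$. In case 2 it follows from $|a|\le C/d$ and (6). Hence they tend to zero in $L^1$. ∎

## 5. Proof of Theorem D

We use promised continuation costs, as in Abreu, Pearce and Stacchetti [APS] and Fudenberg, Levine and Maskin [FLM]. Time is cut into blocks, and each player has an account that is updated after each block. The main task is to find updates that are bounded independently of $N$. The accounts can then be kept of size $O(\log N)$.

Fix $J\in(J_-,J_+)$. Write $\Omega_\delta=\{\operatorname{dist}(\cdot,\partial\Omega)>\delta\}$. We use bounded Borel representatives of all $L^\infty$ functions.

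**Lemma 7.** Given $m\in\mathcal P$ and $\eta>0$, every sufficiently small $\delta>0$ has the following property. For each $\psi\ge0$ with $\|\psi\|_1\le\delta$, there is a function $\omega$ with $0\le\omega\le2M$ and $\|\omega\|_1\le\eta$ such that, for all $\varepsilon\le\delta$ and all probability measures $\mu$,

$$|K\mu-m|\le\psi\ \text{ on }\Omega_\delta\quad\Longrightarrow\quad|F_\varepsilon(\mu)-F(m)|\le\omega\ \text{ on }\Omega.$$

*Proof.* We first bound $|F(K\mu)-F(m)|$ by a function $\omega_0$ independent of $\mu$ and $\varepsilon$. The hypothesis gives $\|K\mu-m\|_1\le2\delta+2\int_{\Omega\setminus\Omega_\delta}m$. So under (F1) we can take $\omega_0$ to be a small constant. Under (F2), take

$$\omega_0=\sup_{s\ge0,\ |s-m|\le\psi}|f(s)-f(m)|+2M\mathbf 1_{\Omega\setminus\Omega_\delta}.$$

In both cases $\|\omega_0\|_2\to0$ as $\delta\to0$, uniformly in $\psi$. Set

$$\omega=\min\Big\{2M,\ \sup_{\varepsilon\le\delta}\big(K^*\omega_0+|K^*F(m)-F(m)|\big)\Big\}.$$

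The Hardy–Littlewood maximal inequality and Lebesgue's differentiation theorem show that $\|\omega\|_1\to0$. ∎

Let $b=a_{r,0}$. If player $i$ uses the control $\beta$, define the excess cost on $[0,T]$ by

$$\mathcal C^i=\int_0^Te^{-rt}\big(D(\beta_t,b(X^i_t))+F^i(X_t)+V_r(0)-J\big)dt.$$

Let $\mathcal C^i_k$ be the same quantity for the block $[kT,(k+1)T]$, discounted from time $kT$. By (7),

$$J^i-J=r\sum_{k\ge0}e^{-rkT}E\,\mathcal C^i_k.\tag{14}$$

**Proposition 8 (one block).** There are $T,A,c_0>0$ such that the following holds under (3). For each $\nu\in\mathbb R^N$ with $\sum|\nu_i|=1$, there are sources $g_i\in L^\infty(\Omega)$ and Borel functions $\xi^i$ of the path on $[0,T]$, depending measurably on $\nu$, such that:

(i) On every path, $|\xi^i|\le A$ and $\sum_i\nu_i\xi^i\le-1$.

(ii) Suppose each player $j\ne i$ uses $a_{r,g_j}(X^j)$, from any initial positions. Then $E[\mathcal C^i+\xi^i]\ge0$ for every control that keeps player $i$ in $\Omega$. Equality holds for $a_{r,g_i}(X^i)$.

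*Proof.* Under (3), taking $c_0$ small makes $r$, $\varepsilon$, $1/\lambda$ and $1/N$ as small as we wish.

*Step 1: five sources.* By Lemmas 1 and 3(c), choose $g_\pm$ and $\gamma>0$ such that, with $m_\pm=m_{g_\pm}$,

$$j_-:=\ell(g_-)+\langle F(m_-),m_-\rangle\le J-2\gamma,\qquad \rho(F(m_+))\ge J+2\gamma.$$

Choose $\eta>0$ so that $0\le\omega\le2M$ and $\|\omega\|_1\le2\eta$ imply

$$\langle\omega,m_-\rangle\le\gamma,\qquad \rho(F(m_+)-\omega)\ge J+\gamma,\qquad \rho(F(m_-)+\omega)\le J-\gamma.\tag{15}$$

The second inequality uses Lemma 1. The third follows from the first and Lemma 3(a).

Take $\delta$ from Lemma 7 for both $m_+$ and $m_-$. Put

$$\theta=\delta/8,\qquad \sigma=\delta/(6|\Omega|),\qquad \Gamma=J-j_-+\gamma.$$

By Lemma 3(c), choose a source $g_*$ whose feedback is very costly:

$$\ell(g_*)\ge J+3M+(\Gamma+\gamma)/\theta.$$

The function $\psi=2\theta(m_-+m_{g_*})+3\sigma$ has integral $\delta$. Let $\omega$ be the maximum of the two functions that Lemma 7 gives for $m_\pm$ and this $\psi$. We will use only the five sources

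$$g_-,\quad g_+,\quad g_*,\quad F(m_+)-\omega,\quad F(m_-)+\omega.$$

They do not depend on $N$, $r$, $\varepsilon$ or $T$.

*Step 2: the assignment.* We will choose a reference density $m\in\{m_+,m_-\}$, the sources $g_i$, and a partition $I_1\cup I_2$ of the players. Put

$$h_i=g_i-\rho(g_i)-F(m)+J+\operatorname{sgn}(\nu_i)\,\omega,\qquad \bar h_i=\langle h_i,m_{g_i}\rangle.$$

For all possible choices, $|h_i|\le C_1$. Fix $\delta_1\in(0,1/3]$ with $-(1-\delta_1)\gamma+C_1\delta_1\le-\gamma/2$. We arrange that

$$\sum_i\nu_i\bar h_i\le-\gamma/2.\tag{16}$$

*Dominant case: some $|\nu_j|\ge1-\delta_1$.* Put $I_1=\{j\}$.

- If $\nu_j>0$, take $m=m_+$. Give player $j$ the source $F(m_+)-\omega$, and give everyone else $g_+$.
- If $\nu_j<0$, take $m=m_-$. Give player $j$ the source $F(m_-)+\omega$, and give everyone else $g_-$.

In both cases $h_j$ is the constant $J-\rho(g_j)$. By (15), $\nu_jh_j\le-\gamma|\nu_j|$. This gives (16).

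*Remaining case.* Choose the partition so that both weights $|\nu|(I_l)=\sum_{i\in I_l}|\nu_i|$ are at least $\delta_1$. If some $|\nu_j|\ge\delta_1$, take $I_1=\{j\}$. Otherwise add players to $I_1$ until its weight reaches $\delta_1$.

Take $m=m_-$. Among the $\lceil\theta N\rceil$ players with the largest $\nu_i$, give $g_*$ to those with $\nu_i>0$. Give everyone else $g_-$.

Players with source $g_-$ have $\gamma\le\bar h_i\le\Gamma$. Players with source $g_*$ have $\bar h_i\le-(\Gamma+\gamma)/\theta$. Let $\nu^+$ and $\nu^-$ be the total positive and negative weights. The players with source $g_*$ carry weight at least $\theta\nu^+$. Thus

$$\sum_i\nu_i\bar h_i\le-\gamma\nu^-+\Gamma\nu^+-(\Gamma+\gamma)\nu^+=-\gamma.$$

*Step 3: atypical configurations.* For $l=1,2$, let

$$E_l(t)=\Big\{\sup_{\Omega_\delta}\Big|\frac1N\sum_{i\in I_l}\big(k(X^i_t,\cdot)-m_{g_i}\big)\Big|>\sigma\Big\}.$$

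This event depends only on the players in $I_l$. In the dominant case, $E_1(t)$ is empty for small $c_0$, since $k/N\le C/\lambda$.

For large $N$, outside $E_1(t)\cup E_2(t)$ we have $|K\mu_t-m|\le\psi$ on $\Omega_\delta$. Lemma 7 therefore gives, on every path,

$$|F^i(X_t)-F(m)(X^i_t)|\le\omega(X^i_t)+2M\big(\mathbf 1_{E_1(t)}+\mathbf 1_{E_2(t)}\big).\tag{17}$$

We claim that there is $t_0$ such that, for small $c_0$, under the assigned feedbacks and from any initial positions,

$$P(E_l(t))\le CNe^{-c\lambda}\qquad(t\ge t_0).\tag{18}$$

Indeed, the positions are independent. By Lemma 1, for $t\ge t_0$ and small $r$, the density of $X^i_t$ is within $\sigma/4$ of $m_{g_i}$ on $\Omega_{\delta/2}$. For $y\in\Omega_\delta$ and small $\varepsilon$, the sum of the kernels is the number of players of $I_l$ in $B_\varepsilon(y)$, divided by $|B_\varepsilon|$.

For a small fixed $s>0$, each such ball lies between two balls of radii $(1\pm s)\varepsilon$ centred at a point of an $s\varepsilon$-net. The net has $O(\varepsilon^{-n})=O(N)$ points. Each of the corresponding counts is a sum of independent Bernoulli variables with total mean $O(\lambda)$. Bernstein's inequality, a union bound and the continuity of $m_{g_i}$ give (18). By (3), the right side of (18) is small when $c_0$ is small.

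*Step 4: individual incentives.* Define

$$
\begin{aligned}
\pi^i={}&\int_0^Te^{-rt}\big(g_i(X^i_t)-F^i(X_t)+J-\rho_r(g_i)+\rho_r(0)-V_r(0)\big)dt\\
&+e^{-rT}w_{r,g_i}(X^i_T)-w_{r,g_i}(X^i_0).
\end{aligned}
$$

Apply (8) to $w=w_{r,g_i}+(\rho_r(g_i)-\rho_r(0))/r$. For every control $\beta$ of player $i$, this gives

$$E[\mathcal C^i+\pi^i]=E\int_0^Te^{-rt}D(\beta_t,a_{r,g_i}(X^i_t))\,dt.\tag{19}$$

Put

$$S_l=\int_0^T\Big(\sum_{i\in I_l}\nu_ih_i(X^i_t)+2M\mathbf 1_{E_l(t)}\Big)dt.$$

By Lemma 3(d) and (17), there is $C_2$, independent of $T$, such that on every path

$$\sum_i\nu_i\pi^i\le C_2+S_1+S_2,\tag{20}$$

provided $r$ is small in terms of $T$.

*Step 5: balancing the updates.* Let $\bar S_l$ be the expectation of $S_l$ under the assigned feedbacks, given the initial positions. By (16), Lemma 1 and (18), for small $c_0$,

$$\bar S_1+\bar S_2\le C_3-\gamma T/4,$$

where $C_3$ is independent of $T$. Fix $T$ so that $C_2+C_3-\gamma T/4\le-1$. Then reduce $c_0$ so that (20) holds.

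For $i\in I_l$, set

$$\xi^i=\pi^i-\frac{\operatorname{sgn}\nu_i}{|\nu|(I_l)}\big(S_{3-l}-\bar S_{3-l}\big).$$

In the dominant case $S_1$ is constant, and we omit the correction for $i\in I_2$.

All denominators used are at least $\delta_1$. So $|\xi^i|\le A$, with $A$ independent of $N,r,\varepsilon,\nu$. By (20),

$$\sum_i\nu_i\xi^i\le C_2+\bar S_1+\bar S_2\le-1.$$

This proves (i).

Within the block, the other players' feedbacks depend only on their own positions. So a player in $I_l$ cannot change the law of $S_{3-l}$, and the correction has mean zero under any deviation by that player. Now (19) proves (ii). ∎

### Construction of the equilibrium

Put

$$\kappa=\frac1{4(A+1)^2},\qquad \Phi(y)=\sum_i\cosh(\kappa y^i).$$

Start with $y_0=0\in\mathbb R^N$. In block $k$, let $\nu$ be the vector $(\sinh\kappa y^i_k)_i$ normalized in $\ell^1$. If $y_k=0$, take any fixed $\nu$. The players use the feedbacks of Proposition 8, and the accounts are updated by

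$$y_{k+1}=e^{rT}(y_k+\xi_k).$$

In each block, every player uses a confining feedback of their own position. So the profile is viable and satisfies (E1).

We claim that $\Phi(y_k)\le2N$ on every path. Suppose this holds for $y_k$. Then $\|y_k\|_\infty\le\kappa^{-1}\log(4N)$. Write $y_{k+1}=y_k+\xi_k+\varrho$. If $r\log N$ is small enough,

$$\|\varrho\|_\infty\le(e^{rT}-1)\big(\kappa^{-1}\log(4N)+A\big)\le\tfrac12.$$

By Proposition 8(i), $\sum_i\nu_i(\xi^i_k+\varrho^i)\le-1/2$. We now use the inequalities $|\sinh x|\ge\cosh x-1$ and

$$\cosh(x+s)\le\cosh x+s\sinh x+s^2\cosh x\qquad(|s|\le1).$$

They give

$$\Phi(y_{k+1})\le\Phi(y_k)-\frac\kappa2\big(\Phi(y_k)-N\big)+\frac\kappa4\Phi(y_k)\le2N.$$

This proves the claim.

The accounts are thus bounded on every path, including after deviations. Hence the following sum telescopes:

$$\sum_{k\ge0}e^{-rkT}\xi^i_k=\lim_{k\to\infty}e^{-rkT}y^i_k=0.$$

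By (14), under any viable deviation by player $i$,

$$J^i-J=r\sum_{k\ge0}e^{-rkT}E[\mathcal C^i_k+\xi^i_k].$$

Apply Proposition 8(ii) conditionally on $\mathcal F_{kT}$. Every term is nonnegative, and every term vanishes if player $i$ does not deviate. So the profile is an equilibrium in which all costs equal $J$.

### The inequality $J_+>\rho$ for local couplings

Assume (F2) with $f$ strictly increasing, and let $(u,\rho,m)$ solve (1). Put $g=f(m)$. The density $m=m_g$ is continuous and positive, and Lemma 3(b) forces $\inf m=0$.

Fix $x_1\in\Omega$ and put $s_1=m(x_1)$. By continuity of $f$ at $0$, we can choose $x_2\ne x_1$ such that $s_2=m(x_2)$ satisfies

$$\vartheta:=s_1\big(f(s_1+1)-f(s_1)\big)-\big(f(s_2)-f(0)\big)>0.$$

For small $\tau>0$, take disjoint balls $B'$ and $B''$, centred at $x_1$ and $x_2$, with $|B'|=\int_{B''}m=\tau$. Put

$$m^\tau=m+\mathbf 1_{B'}-m\mathbf 1_{B''}\in\mathcal P,\qquad g^\tau=f(m^\tau).$$

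As $\tau\to0$, we have $g^\tau\to g$ weak-$*$. By Lemma 1, $m_{g^\tau}\to m$ locally uniformly. Lemma 3(a) then gives

$$\rho(g^\tau)-\rho\ge\langle g^\tau-g,m_{g^\tau}\rangle=\tau\vartheta+o(\tau).$$

Hence $J_+\ge\rho(g^\tau)>\rho$ for small $\tau$. This completes the proof of Theorem D. ∎

The Corollary follows from Theorems C and D, since $\lambda=N^{1-n\beta}$.

## References

[APS] D. Abreu, D. Pearce, E. Stacchetti, *Toward a theory of discounted repeated games with imperfect monitoring*, Econometrica 58 (1990).

[BF] A. Bensoussan, J. Frehse, *Regularity Results for Nonlinear Elliptic Systems and Applications*, Springer, 2002.

[C] P. Cardaliaguet, *The convergence problem in mean field games with a local coupling*, arXiv:1610.06410.

[CDLL] P. Cardaliaguet, F. Delarue, J.-M. Lasry, P.-L. Lions, *The Master Equation and the Convergence Problem in Mean Field Games*, Ann. of Math. Studies 201, 2019.

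[CR] P. Cardaliaguet, C. Rainer, *An example of multiple mean field limits in ergodic differential games*, arXiv:1907.09785.

[D] M. F. Djete, *Non-exchangeable mean field games with moderate interactions and common noise*, arXiv:2605.14901.

[FLM] D. Fudenberg, D. Levine, E. Maskin, *The folk theorem with imperfect public information*, Econometrica 62 (1994).

[GR] J. Graber, K. Rosengartner, *Ergodic mean field games of controls with state constraints*, arXiv:2604.07550.

[J] J. Jackson, *On quasilinear parabolic systems and FBSDEs of quadratic growth*, Ann. Appl. Probab. 34 (2024).

[K] N. Kazamaki, *Continuous Exponential Martingales and BMO*, Lecture Notes in Math. 1579, Springer, 1994.

[L] D. Lacker, *On the convergence of closed-loop Nash equilibria to the mean field game limit*, Ann. Appl. Probab. 30 (2020).

[LL] J.-M. Lasry, P.-L. Lions, *Nonlinear elliptic equations with singular boundary conditions and stochastic control with state constraints*, Math. Ann. 283 (1989), 583–630.

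[LSU] O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, *Linear and Quasilinear Equations of Parabolic Type*, AMS, 1968.

[PR] A. Porretta, M. Ricciardi, *Ergodic problems for second-order mean field games with state constraints*, Commun. Pure Appl. Anal. 23 (2024).

[S] M. Sardarli, *The ergodic Mean Field Game system for a type of state constraint condition*, arXiv:2101.10564.

[SW] T. Sugaya, A. Wolitzky, *Repeated games with many players*, working paper, 2023, revised 2026.
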